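\documentclass[reqno]{amsart}
\usepackage{amssymb,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\lhe}{\operatorname{lhe}}
\newcommand{\hf}{{\widehat f}}
\newcommand{\hI}{{\widehat I}}
\newcommand{\hJ}{{\widehat J}}
\newcommand{\hH}{{\widehat H}}
\newcommand{\hB}{{\widehat B}}
\newcommand{\hS}{{\widehat S}}
\newcommand{\hSig}{{\widehat\Sigma}}

\begin{document}

\title{Embeddings of inverse limits of tent maps: folding early}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
There are two standard ways to embed the inverse limit of a tent map in the plane so that the shift extends to a homeomorphism, and Boyland has asked whether there are others. We show that there are, for every slope in $(\sqrt2,2)$ outside an explicit sequence converging to $\sqrt2$, and that the prime end rotation number of the extension need not be the height of the tent map. For almost every slope, the shift is realised on a global attractor by continuum many pairwise non-conjugate homeomorphisms of the sphere.
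\end{abstract}

\maketitle

\section{Introduction}

The inverse limit of a tent map is the basic topological model of a strange attractor in the plane. Its classification has received most of the attention (see~\cite{Ingram,core}), but its use as a model also depends on how it is embedded. The construction of Barge and Martin~\cite{BM} gives two embeddings for which the shift extends to the plane, one with an orientation-preserving and one with an orientation-reversing extension. These are the \emph{standard} embeddings, described symbolically in~\cite{BD} and~\cite{Bruin}. In the first, the prime end rotation number is the \emph{height} of the tent map~\cite{HS,prime}, the same number which controls the admissibility of backward itineraries~\cite{itin}.

Boyland asked whether there are other embeddings, and whether the shift can extend for any of them (see~\cite{many,AC}). Anu\v si\'c, Bruin, and \v Cin\v c~\cite{many} answered the first question by constructing uncountably many. Anu\v si\'c and \v Cin\v c~\cite{AC} then showed that the shift extends for none of the non-standard members of this family. The second question, which asks whether the dynamics on the attractor determines its position in the plane, remained open.

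In this paper we answer it. Suppose that a short interval ending at the critical value is carried across the critical point after some number of iterates, and so is about to be folded. We make this fold at once instead. The result is an interval map with four laps, whose natural extension is conjugate to that of the tent map. However, the early fold can be laid down on either side of the interval, and this changes the embedding. The conjugacy is an instance of Williams' shift equivalence~\cite{Williams}. Rearranging the laps of bonding maps is an established way of embedding chainable continua~\cite{chain}: the point here is to do it compatibly with the shift.

Section~\ref{sec:standard} describes the Barge--Martin construction in the form that we need, and counts the accessible composants which it produces. It draws on the outside map of~\cite{gpA} and the ray coordinates of~\cite{prime}. Early folds are introduced in Section~\ref{sec:nonstandard}, where height is used to locate them, and the main results are then proved. Theorem~\ref{thm:main} gives an extendable embedding whose image is not carried onto either standard image by any homeomorphism of the sphere. It applies to all slopes in $(\sqrt2,2)$ except those at which the critical orbit is a \v Stefan cycle; we do not decide these cases, or the case of slope~$2$. Theorem~\ref{thm:many} shows that for almost every slope a single natural extension is realised by continuum many different dynamical systems on the sphere.

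\section{Standard embeddings}
\label{sec:standard}

\subsection{Basic definitions}
We fix $\lambda\in(\sqrt2,2)$, and let $f(x)=1-\lambda|x|$ act on its core $I=[1-\lambda,1]$. The critical orbit is written $p_i=f^i(0)$.

An \emph{orbit} of a map $g\colon Y\to Y$ means a sequence $y\in Y^\Z$ with $g(y_i)=y_{i+1}$ for all~$i$. The \emph{inverse limit} $\widehat Y$ is the space of orbits, and the shift $\widehat g\colon\widehat Y\to\widehat Y$ is the \emph{natural extension} of~$g$. The symbol $\hI$ always refers to the bonding map~$f$.

Since $f$ is locally eventually onto, the length of the $i$th projection of a proper subcontinuum of $\hI$ tends to zero as $i\to-\infty$. Thus $\hI$ is indecomposable, and points of the same composant are backward asymptotic under~$\hf$. In particular, distinct periodic points lie in distinct composants. Periodic points are dense in~$\hI$.

An embedding $\varphi\colon\hI\to S^2$ is \emph{extendable} if $\varphi\circ\hf\circ\varphi^{-1}$ extends to a homeomorphism of~$S^2$. All of our extensions fix a point $\infty\notin\varphi(\hI)$, and so can be regarded as homeomorphisms of the plane. Two embeddings $\varphi$ and $\varphi'$ are \emph{equivalent} if $h(\varphi(\hI))=\varphi'(\hI)$ for some homeomorphism $h$ of $S^2$, and \emph{strongly equivalent} if $h$ can be chosen with $h\circ\varphi=\varphi'$.

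A point of $\varphi(\hI)$ is \emph{accessible} if it is the endpoint of an arc which otherwise lies in the complement. We write
\[
N(\varphi)=\text{the number of composants containing infinitely many accessible points}.
\]
Equivalent embeddings have the same value of~$N$.

\subsection{Barge--Martin models}
\label{sec:models}
A \emph{near-homeomorphism} is a uniform limit of homeomorphisms. We use two classical theorems. A surjection of the sphere whose point preimages are connected is a near-homeomorphism~\cite{Youngs}. The inverse limit of a near-homeomorphism of the sphere is a sphere, and its coordinate projections are uniform limits of homeomorphisms~\cite{Brown}.

Let $g\colon J\to J$ be a continuous surjection of a compact interval, piecewise affine with slopes $\pm\lambda$. Let $S$ be the circle made from an upper copy $J^+$ and a lower copy $J^-$ of $J$ by identifying endpoints. We write $x^\pm$ for the points lying over~$x$, and $\tau\colon S\to J$ for the projection. Form a sphere $\Sigma\supset J$ from $S\times[0,1]$ by collapsing $S\times\{0\}$ to a point~$\infty$ and identifying $(y,1)$ with $\tau(y)$.

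Suppose that we are given finitely many disjoint closed arcs, called \emph{plateaus}, each contained in $J^+$ or~$J^-$, on each of which $g\circ\tau$ is symmetric about the midpoint. A point of $S$ is \emph{exposed} if it is not interior to a plateau. Suppose also that there is a continuous monotone degree one map $B\colon S\to S$, the \emph{outside map}, which is constant on plateaus and is given at exposed points by
\[
B(x^\pm)=\begin{cases} g(x)^\pm&\text{where $g$ is increasing},\\ g(x)^\mp&\text{where $g$ is decreasing.}\end{cases}
\]
Define $H\colon\Sigma\to\Sigma$ by
\[
H(y,s)=\begin{cases}(B(y),2s)&\text{if }s\le1/2,\\ g(\tau(y))&\text{if $s\ge1/2$ and $y$ is exposed,}\end{cases}
\]
and as follows on $Q\times[1/2,1]$ for each plateau~$Q$. Fill this rectangle with nested arcs joining symmetric points of $Q\times\{1\}$, the outermost being the union of the other three sides, and send each arc to the common $g$-image of its endpoints.

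If all point preimages of $H$ are connected, we call $H$ a \emph{model} of~$g$. We use the same term for its composition with the reflection exchanging $J^+$ and $J^-$, whose outside map has degree~$-1$. For any model, $\hSig$ is a sphere and $\hH$ is a homeomorphism extending~$\widehat g$. Every point of $\Sigma\setminus\{\infty\}$ eventually falls into~$J$, so that $\hJ$ is a global attractor: it attracts every point of $\hSig$ except the fixed point~$\infty$.

The tent map has an orientation-preserving model $H_f$ with the single plateau $[1-\lambda,\lambda-1]^+$. This model and its reflection give the two \emph{standard embeddings} $\varphi_{\rm pr}$ and $\varphi_{\rm rev}$ of~$\hI$.

\subsection{Accessible composants}
\label{sec:accessible}
If an outside map $B$ has periodic points, then they are all fixed by some even iterate~$B^d$. Since $B^d$ is piecewise affine with slopes $0$ and~$\lambda^d$, they are finite in number. Call a side of a periodic point \emph{repelling} if $B^d$ has slope $\lambda^d$ there, and call the point \emph{repelling} if it has such a side. Each arc between consecutive periodic points has exactly one repelling end. The orbit of a repelling point is exposed, and so lies over a periodic orbit of~$g$.

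\begin{lem}
\label{lem:count}
Let $H$ be a model of $g$ with outside map~$B$. Suppose that $\widehat g$ is conjugate to~$\hf$, and let $\varphi\colon\hI\to\hJ\subset\hSig$ be the resulting embedding.
\begin{enumerate}[(a)]
\item If $B$ has no periodic points, then $N(\varphi)=\infty$.
\item Otherwise, $N(\varphi)$ is the number of points of $J$ which lie under repelling periodic points of~$B$.
\item If $H$ preserves orientation, then the prime end rotation number of $\hH$ is the rotation number of~$B$.
\end{enumerate}
\end{lem}

\begin{proof}
The inverse limit $\hS$ of $B$ is a circle. We identify $\hSig\setminus(\hJ\cup\{\infty\})$ with $\hS\times(0,\infty)$, by letting $(y,s)$ be the orbit $u$ with $u_i=(y_i,2^is)$ whenever $2^is\le1$. In these coordinates $\hH(y,s)=(\hB(y),2s)$, and a point approaches $\hJ$ exactly when $s\to\infty$.

Let $E_k$ be the closed set of $y\in\hS$ such that $y_i$ is exposed for all $i<k$. The definition of $H$ gives
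\begin{equation}
\label{eq:land}
u_k=\tau(y_k)\qquad\text{if $y\in E_k$ and $2^ks\ge1$.}
\end{equation}
Hence the ray $\{y\}\times(0,\infty)$ converges, uniformly for $y\in E_k$, to the accessible point $\ell(y)\in\hJ$ with $\ell(y)_i=\tau(y_i)$ for $i\le k$. The map $\ell$ is continuous on each~$E_k$.

\medskip\noindent(a) Each forward orbit of $B$ meets a given plateau at most once. We can therefore choose an arc inside a plateau which misses the forward orbits of the images of all of the plateaus. The points $y$ with $y_0$ in this arc form an arc in $E_0$, and $\ell$ sends it to an arc $A$ of accessible points.

The arcs $\widehat g^{\,d}(A)$ lie in distinct composants. For otherwise there would be $y\in E_0$ and $d>0$ with $\tau(y_{i+d})-\tau(y_i)\to0$ as $i\to-\infty$. Any limit point of these $y_i$ would have an exposed forward orbit lying over a periodic orbit of~$g$. This forward orbit would be finite, contrary to hypothesis.

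\medskip\noindent(b) We identify the periodic points of $B$ and~$\hB$. If $y\in\hS$ is not periodic, then it is backward asymptotic to a periodic point $o$ along a repelling side. The arc from $o$ to $y$, together with a neighbourhood of~$y$, lies in some~$E_k$. Its image under $\ell$ is a non-degenerate proper subcontinuum of accessible points containing $\ell(o)$. Every repelling $o$ arises in this way, and distinct periodic points $\ell(o)$ lie in distinct composants. It therefore suffices to show that only finitely many accessible points are not of the form $\ell(y)$ with $y$ non-periodic.

Let $(y(t),s(t))$ be an arc converging to $x\in\hJ$. If $y(t)$ has a non-periodic limit point~$y$, then $x=\ell(y)$ by uniform convergence. Otherwise $y(t)$ converges to a periodic point~$o$, since its limit set is connected. If $y(t)\in E_0$ at arbitrarily late times, then $x=\ell(o)$. If not, then either some $o_i$ is interior to a plateau~$Q$; or $o\in E_0$, and $y(t)$ eventually stays on a non-repelling side of $o$, so that the corresponding side of some $o_i$ lies in a plateau~$Q$.

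Every point of $S$ has an exposed preimage. So in both cases, for infinitely many $k<0$, there are points $y',y''\in E_{k+1}$ whose $k$th coordinates are the ends of~$Q$, and between which $y(t)$ eventually lies. (In the second case one of them is~$o$.) These choices depend only on $o$ and the side of approach. Put $s_k=2^{-k-1}$ and
\[
C_k=\bigl([y',y'']\times\{s_k\}\bigr)\cup\bigl(\{y',y''\}\times[s_k,\infty)\bigr).
\]
By~\eqref{eq:land}, the coordinate $u_{k+1}$ has the constant value $\tau(B(Q))$ on~$C_k$, so that the diameter of $C_k$ tends to zero as $k\to-\infty$. The given arc must cross $C_k$ for all sufficiently negative such~$k$, and so $x=\lim C_k$. There are therefore finitely many possibilities for~$x$.

\medskip\noindent(c) Take the $\hB$-orbit of a repelling periodic point or, if there is none, of one of the points $y$ used in~(a). The corresponding rays land, and they define distinct prime ends, since the sector between any two of them contains rays with other landing points. These prime ends form an orbit with the same cyclic order as the orbit of~$\hB$.
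\end{proof}

\begin{example}
\label{ex:standard}
The outside map of $H_f$ has rotation number equal to the height $q\in(0,1/2)$ of~$f$~\cite{gpA,prime}. If $q$ is irrational, then $N(\varphi_{\rm pr})=\infty$. Suppose that $q$ is rational with denominator~$n_q$. A periodic orbit with a non-repelling side meets the plateau, and at most one periodic orbit can do so. Hence there is exactly one repelling orbit, and $N(\varphi_{\rm pr})$ divides~$n_q$.

For the reflected model, every periodic point of $B$ is fixed by~$B^2$. Exposed points over the period two orbit of $f$ change sides under~$B^2$, so that repelling periodic points can only lie over the fixed point of~$f$. Thus $N(\varphi_{\rm rev})=1$.
\end{example}

\section{Non-standard embeddings}
\label{sec:nonstandard}

\subsection{Folding early}
Given $j\ge2$ with $p_j\ne0$, write
\[
\eta=|p_j|,\quad z=\eta\lambda^{-j},\quad t=f(z),\quad Z=(-z,z),\quad M=[2t-1,1]=f([0,2z]).
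\]
We say that $j$ is a \emph{folding time} if $M\subset I$, if $f^{j-1}(t)=0$, and if
\[
f^i(M)\cap Z=\emptyset\qquad\text{for }0\le i\le j-2.
\]
In this case $f^{j-1}$ maps $M$ affinely onto $[-\eta,\eta]$, so that $f^j$ identifies the two halves of~$M$. The \emph{early fold} is the map $\rho(x)=t-|x-t|$, which makes this identification immediately.

\begin{lem}[Early folds do not change the natural extension]
\label{lem:conj}
Let $j$ be a folding time. Let $e\colon I\to I$ be continuous, equal to $f$ outside~$Z$, and even on~$Z$, with $e(Z)\subset[t,1]$. Then there is a conjugacy $\Phi$ from the natural extension of $e$ to that of $\rho\circ e$. It moves each coordinate by at most~$2\eta$, and is Lipschitz in the supremum metric with a constant depending only on $f$ and~$j$. Moreover, $x$ and $\Phi(x)$ visit $Z$ at the same times, and have the same absolute values at those times.
\end{lem}

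\begin{proof}
Let $x$ be an orbit of either $e$ or $\rho\circ e$; both maps agree with $f$ outside~$Z$. If $x_s\in Z$ then $x_{s+1}\in M$, so that the next visit to $Z$ is at time $s+j$ or later. For each such~$s$, replace $x_{s+1+d}$ by its reflection in the point $f^d(t)$, for $0\le d\le j-1$.

The blocks which are replaced are disjoint. The first $j-1$ entries of each block lie outside $Z$ both before and after replacement, and the last is replaced by its negative. The operation therefore preserves the times of visits to $Z$ and the absolute values at those times, and performing it twice restores~$x$. Since $e$ is even and $\rho(e(x))=2t-e(x)$ for $x\in Z$, it exchanges orbits of $e$ with orbits of $\rho\circ e$.

On orbits of $e$ it is given by
\[
\Phi(x)_i=x_i-2\sum_{d=0}^{j-1}\mu_d\max(x_{i-d}-t,\,0),
\]
where $\mu_d=\pm\lambda^d$ is the slope of $f^d$ on~$M$. Thus $\Phi$ is a continuous bijection commuting with the shift, and the two estimates follow.
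\end{proof}

\subsection{Height}
\label{sec:height}
We use height to find folding times, and first recall what we need from~\cite{HS,stars,itin}. Negative points are coded by $0$ and positive points by~$1$. A word is \emph{even} or \emph{odd} according to its number of $1$s. In the unimodal order, $s\prec s'$ if the initial word of $s$ up to and including the first disagreement is even. The shift on sequences is denoted~$\sigma$. The kneading sequence $\kappa=\kappa_0\kappa_1\ldots$ is the itinerary of $p_1$; when $0$ is periodic, it is coded so as to make the repeating word of $\kappa$ even.

For $\omega\in(0,1/2)$ and $\theta\in\R$, let $s_\omega(\theta)$ be the sequence whose $i$th symbol ($i\ge0$) is $1$ exactly when $\theta+i\omega$ is at distance less than $\omega$ from~$\Z$. If $\omega$ is irrational, then $c_\omega=s_\omega(0)$ is greater than all of its shifts. If $r=m/n$ is rational (always in lowest terms), then $c_r$ denotes the first $n+1$ symbols of $s_r(0)$. We have $c_r=w_r01$, where $w_r$ consists of $10$ followed by blocks $0$ and~$11$, with $m-1$ blocks $11$. For small $\delta>0$,
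\[
\lhe(r):=(w_r1)^\infty=s_r(\delta)=\lim_{\omega\downarrow r}c_\omega .
\]

The height $q$ of $f$ satisfies $\kappa\prec c_\omega$ for all irrational $\omega<q$, and one of the following three cases holds. In each of them we specify the rationals $r\in[q,1/2)$ which are \emph{adapted} to~$f$.
\begin{enumerate}[(I)]
\item $q$ is rational and $\kappa$ starts with $c_q$. We take $r=q$.
\item $q$ is irrational and $\kappa=c_q$. We take any continued fraction convergent $r\in(q,1/2)$ of~$q$.
\item $q$ is rational and $\kappa=\lhe(q)$. We take $r$ to be the right Farey parent of~$q$, provided that this is less than~$1/2$.
\end{enumerate}
There is an adapted rational unless $\kappa=\lhe(k/(2k+1))=(101^{2k-1})^\infty$ for some $k\ge1$. We call the corresponding values of $\lambda$ the \emph{\v Stefan slopes}. They are the roots of $\lambda^{2k+1}-2\lambda^{2k-1}-1$, and decrease from the golden mean to~$\sqrt2$.

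\begin{lem}
\label{lem:overlap}
Let $r=m/n$ be adapted to~$f$. Then $\kappa$ starts with~$c_r$, and $\sigma^i(\kappa)$ does not start with $w_r0$ for $1\le i<n$.
\end{lem}

\begin{proof}
Let $m'/n'$ be the left Farey parent of~$r$. We first prove the same statements for $c_\omega$, where $\omega$ is irrational and $(m+m')/(n+n')<\omega<r$. No fraction with denominator at most $n+1$ lies in $[\omega,r)$, so $c_\omega$ starts with~$c_r$.

Suppose that $\sigma^i(c_\omega)=s_\omega(\theta)$ starts with $w_r0$, where $\theta$ is the fractional part of~$i\omega$. The initial symbols $10$ give $\theta<\omega$. Since $w_r0$ has $m-1$ blocks $11$ and ends with~$0$, we have $\theta+(n-1)\omega\le m-\omega$. On the other hand, for $1\le i<n$ the fractional part of $i\omega$ is least when $i=n'$, so that
\[
\theta\ge n'\omega-m'>m-n\omega,
\]
a contradiction.

This proves the lemma in case~(II), and in case~(III) on letting $\omega\downarrow q$. In case~(I), take $\omega$ slightly less than~$q$. If $\sigma^i(\kappa)$ starts with $10$, where $1\le i<n$, then the first $i$ symbols of $\kappa$ and $c_\omega$ form the same even word. Hence $\sigma^i(\kappa)\prec\sigma^i(c_\omega)\prec c_\omega$. If $\sigma^i(\kappa)$ started with $w_r0$, then so would $\sigma^i(c_\omega)$.
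\end{proof}

\begin{lem}
\label{lem:adapted}
Let $r=m/n$ be adapted to~$f$.
\begin{enumerate}[(a)]
\item $n$ is a folding time. Moreover, $M\subset[1/\lambda,1]$, $f(t)<-2z$, and $f^{n-1}$ is decreasing on~$M$.
\item $f$ has a periodic orbit $O$ with itinerary $\lhe(r)$, which meets $(z,2z)$ and is disjoint from $[-2z,z]$. Each point of $O$ whose itinerary starts with $10$ is greater than $-f(t)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) None of $p_1,\dots,p_n$ is zero: a smaller period than $n$ would contradict Lemma~\ref{lem:overlap}, and $w_r0$ is odd. Thus $p_n=-\eta<0$ and $p_{n+1}\ge0$. Put $L_{n-1}=[-\eta,\eta]$. For $i<n-1$, let $L_i$ be the image of $L_{i+1}$ under the affine map $x\mapsto(x-1)/\lambda$ if $\kappa_i=0$, or $x\mapsto(1-x)/\lambda$ if $\kappa_i=1$. Then $p_{i+1}$ is an endpoint of~$L_i$. Since $w_r$ is odd, $L_0=M$.

We show by downward induction that, for $1\le i\le n-1$, either $L_i\subset(-\infty,1/\lambda]$ or $p_{i+1}$ is the right endpoint of~$L_i$. For $i=n-1$, the first alternative follows from $f(\eta)=p_{n+1}\ge0$. For smaller $i$, the inductive hypothesis gives $L_{i+1}\subset(-\infty,1]$, so that $L_i$ lies in the closed half line specified by~$\kappa_i$. If $\kappa_i=0$ we are done. If $\kappa_i$ is the first symbol of a block~$11$, then $L_{i+1}\subset[0,1]$ and so $L_i\subset[0,1/\lambda]$. If it is the second, then $\kappa_0\ldots\kappa_{i-1}$ is even, and $p_{i+1}$ is the right endpoint.

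Since $\kappa_0\kappa_1=10$, it follows that $M\subset[1/\lambda,1]$. Therefore $f^i(M)=L_i$, the map $f^{n-1}$ is decreasing on~$M$, and $f^{n-1}(t)=0$. Points of $(t,1]$ have itineraries starting with $w_r0$, so Lemma~\ref{lem:overlap} gives $p_{i+1}\le t$ for $1\le i\le n-1$. Hence $L_i\subset(-\infty,t]$ for these~$i$, that is, $L_{i-1}\cap Z=\emptyset$. So $n$ is a folding time.

The interval $L_2$ satisfies the first alternative above, so its midpoint $f^2(t)$ is less than $1/\lambda\le f(-2z)$. As $f(t)<0$, this gives $f(t)<-2z$.

\medskip\noindent(b) On $M$ we have $f^n(x)=1-\lambda^n|x-t|$. Since $\lambda^n>2$, this map has a fixed point in $(2t-1,t)$. Its orbit $O$ has itinerary $\lhe(r)$ and meets $(z,2z)$. It lies to the left of~$t$, and so avoids $[-z,z]$. It also avoids $[-2z,0]$, since $\lhe(r)$ does not contain the word~$010$.

The itinerary $s_r(\theta)$ is a non-decreasing function of $\theta\in(r,1)\setminus\frac1n\Z$. Indeed, phases in $(r,1-r)$ contribute a block $0$ and phases in $(1-r,1)$ a block~$11$, and the order of two phases is preserved for as long as they contribute the same blocks.

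Let $x\in O$ have itinerary starting with~$10$. Then the itinerary of $f(x)$ is $s_r(\theta)$ for some $\theta\in(r,2r-\delta)$. It is therefore at most $s_r(2r-\delta)$, which starts with the word obtained by deleting the initial $10$ of~$w_r0$. Any point whose itinerary starts with this word lies on the same side of $f^2(t)$ as $p_3$ does, namely the left. So $f(x)<f^2(t)$, and $x>-f(t)$.
\end{proof}

\subsection{Changing the accessible set}
Let $r=m/n$ be adapted to~$f$, let $\rho$ be the early fold at time~$n$, and put $g=\rho\circ f$ and $a=f(t)$. Every orbit of $g$ lies in $J=[a,t]$, and $g(J)=J$. By Lemma~\ref{lem:conj}, the natural extension of $g\colon J\to J$ is conjugate to~$\hf$.

The map $g$ has four laps, which we number from left to right. It increases from $f(a)$ to $t$ on $[a,-z]$, decreases to $2t-1$ on $[-z,0]$, increases to $t$ on $[0,z]$, and decreases to $a$ on $[z,t]$. It is even on $[a,-a]$, and symmetric about the midpoints of $[-2z,0]$ and $[0,2z]$. We define two maps $H_+$ and $H_-$ as in Section~\ref{sec:models}, with plateaus
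\[
[a,-a]^+\text{ and }[0,2z]^-\ \text{ for }H_+,\qquad\quad
[a,-a]^+\text{ and }[-2z,0]^-\ \text{ for }H_-.
\]
These are well defined because $2z<-a<t$, and in each case the rule for exposed points gives a continuous degree one outside map~$B_\pm$.

The preimage of $x\in J$ under $H_+$ is an arc passing through the points of $g^{-1}(x)$ in the order of the laps $1,4,3,2$, where laps which do not cover $x$ are omitted. For $H_-$ the order is $3,2,1,4$. Thus $H_\pm$ are models: they lay the folded tip above and below the rest of the image respectively. Let $\varphi_\pm$ be the resulting extendable embeddings of~$\hI$.

\begin{lem}
\label{lem:rotation}
\begin{enumerate}[(a)]
\item $B_-$ has rotation number~$r$. The number $N(\varphi_-)$ is finite, is at least~$n$, and has a common factor with~$n$.
\item Every repelling periodic orbit of $B_+$ lies over an orbit of $g$ whose period is greater than~$n$. Hence $N(\varphi_+)>n$.
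\end{enumerate}
\end{lem}

\begin{proof}
(a) The orbit $O$ of Lemma~\ref{lem:adapted} avoids $Z$, and so is an orbit of~$g$. Lift the points of $O$ whose itineraries start with $10$ to $J^+$, and the others to~$J^-$. By Lemma~\ref{lem:adapted}(b), the lifts are exposed for~$B_-$, and they form a repelling orbit of period~$n$. It makes one circuit of $S$ for each of its $m$ upper points, and so has rotation number~$r$. Every repelling orbit of $B_-$ therefore has period~$n\ge3$, and lies over an orbit of $g$ of period $n$ or~$n/2$. The result follows from Lemma~\ref{lem:count}(b).

\medskip\noindent(b) Let $P$ be a repelling periodic orbit of~$B_+$. Suppose first that it contains a point $x^-$ with $x\in[-z,0]$. Then $g(x)\in[2t-1,t]$. The points $g^i(x)$ with $0<i<n$ lie outside~$Z$, and $g^n(x)\in[0,\eta]$, with $g^n(x)=0$ only if $x=-z$. If $x=-z$, then these $g^i(x)$ are the midpoints of the intervals $f^{i-1}(M)$, and so are different from~$-z$. In every case $x$ has period greater than~$n$.

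We show that there is no other possibility. If $P$ avoids $[-z,0]^-$ then, being exposed, it lies over no point of $[-z,2z)$. Nor does it meet $(-2z,-z)^-$, which $B_+^2$ sends into the interior of the upper plateau. So $P$ is also an exposed periodic orbit of~$B_-$, and has rotation number~$r$.

Both $P$ and the lift of $O$ lie over orbits of~$f$. Along either of them, $B_-$ carries a point past the endpoint $a$ of $J$ exactly when it is an upper point; and a point has symbol $1$ exactly when it or its image is an upper point. For a periodic orbit of a monotone circle map, the pattern of steps at which a given point is passed is determined, up to a shift, by the rotation number. So $P$ has the same itinerary as~$O$, and lies over~$O$. This is impossible, since $O$ meets $(z,2z)$.

The final statement follows from Lemma~\ref{lem:count}.
\end{proof}

\begin{thm}[Non-standard extendable embeddings]
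\label{thm:main}
Suppose that $\lambda\in(\sqrt2,2)$ is not a \v Stefan slope, and let $q$ be the height of~$f$. Then there is an embedding $\varphi\colon\hI\to S^2$, equivalent to neither of the standard embeddings, for which $\hf$ extends to an orientation-preserving homeomorphism with global attractor $\varphi(\hI)$. The prime end rotation number of the extension is different from $\pm q$.

If $q$ is irrational, then there are infinitely many pairwise inequivalent such embeddings.
\end{thm}

\begin{proof}
Let $r=m/n$ be adapted to $f$. We compare Lemma~\ref{lem:rotation} with Example~\ref{ex:standard}. Since $N(\varphi_\pm)\ge n\ge3$, neither of $\varphi_\pm$ is equivalent to $\varphi_{\rm rev}$.

In case~(I) we take $\varphi=\varphi_+$. Then $N(\varphi)>n\ge N(\varphi_{\rm pr})$, and the rotation number of $B_+$ is either irrational or has denominator greater than that of~$q$.

In the other two cases we take $\varphi=\varphi_-$, whose rotation number $r$ lies in $(q,1/2)$. In case~(II), $N(\varphi)$ is finite and $N(\varphi_{\rm pr})$ is not. There are adapted rationals with arbitrarily large denominators, so $N(\varphi)$ takes infinitely many values. In case~(III), $r$ and $q$ are Farey neighbours and so have coprime denominators. Therefore $N(\varphi_{\rm pr})$ is coprime to~$n$, while $N(\varphi)$ is not.
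\end{proof}

\begin{example}
Let $\lambda=9/5$, so that $\kappa=10011010\ldots$ and $q=1/3$. The folding time $n=3$ has $t=70/81$, $z=55/729$, and $a=-5/9$. The outside map $B_+$ has the periodic orbit
\[
0^-\mapsto(59/81)^+\mapsto(-14/45)^-\mapsto(11/25)^-\mapsto(26/125)^+\mapsto0^-,
\]
which meets both plateaus and has rotation number~$2/5$. There is a single repelling orbit, which corresponds to the orbit of $f$ with itinerary $(10010)^\infty$. Thus $N(\varphi_+)=5$, whereas $N(\varphi_{\rm pr})=3$.
\end{example}

\subsection{Uncountably many embeddings}
Early folds at different times can be combined, and each can be laid down on either side. We start by finding enough of them.

\begin{lem}
\label{lem:times}
Suppose that the critical orbit is infinite.
\begin{enumerate}[(a)]
\item If it is non-recurrent, then there are infinitely many folding times.
\item If it is dense in~$I$, then there are folding times $j$ with $|p_j|$ arbitrarily small.
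\end{enumerate}
\end{lem}

\begin{proof}
Let $\zeta_0>\zeta_1>\cdots$ be the positive closest precritical points, and let $S_0<S_1<\cdots$ be the cutting times. That is, $f^{S_k}(\zeta_k)=0$, and $f^i$ has no zero in $(0,\zeta_k)$ for $1\le i\le S_k$. Then $\zeta_k\to0$, and $d_k:=|p_{S_k}|=\lambda^{S_k}\zeta_k$. Say that $i$ is \emph{inward} if $|f^i|$ is decreasing just to the right of~$0$, and \emph{outward} otherwise. We have
\begin{equation}
\label{eq:inward}
|p_i|\ge\lambda^i\zeta_{k-1}\qquad\text{if $i<S_k$ is inward.}
\end{equation}
Fix $\theta<1/2$ which is greater than both $\lambda^{-2}$ and $1-1/\lambda$. We claim that, for large~$k$, the cutting time $S_k$ is a folding time provided that
\begin{enumerate}[(i)]
\item $d_k\le\theta\lambda^2d_{k-1}$; and
\item $|p_i|\ge\zeta_k$ for every outward $i<S_k$.
\end{enumerate}

Here $z=\zeta_k$. If $S_k-S_{k-1}\ge2$, then (i) gives $z\le\theta\zeta_{k-1}$. If $S_k-S_{k-1}=1$, then $f^{S_k}$ maps $[0,\zeta_{k-1}]$ affinely onto $[-d_k,1]$, so that $z/\zeta_{k-1}=d_k/(1+d_k)\le1-1/\lambda$, and the same inequality holds. Thus, for $1\le i<S_k$, the interval $f^i([0,2z])$ has length $2\lambda^iz$ and endpoint~$p_i$. If $i$ is outward, then it misses $Z$ by~(ii). If $i$ is inward then, by~\eqref{eq:inward}, its distance from $0$ is at least $(1-2\theta)|p_i|\ge(1-2\theta)\lambda^iz/\theta$. This exceeds $z$ except for boundedly many~$i$, and for those $(1-2\theta)|p_i|>z$ once $k$ is large. This proves the claim.

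\medskip\noindent(a) Condition~(i) holds infinitely often, since $\theta\lambda^2>1$ and $d_k$ is bounded; and (ii) holds for all large~$k$.

\medskip\noindent(b) Choose a small positive precritical point $x$, with $f^l(x)=0$, and use density to find $p_i$ just to the left of~$x$. Then one of $i$ and $i+l$ is inward. So $|p_i|$ takes arbitrarily small values at inward times. By~\eqref{eq:inward}, $|p_i|\ge d_{k-1}$ for inward $i\in[S_{k-1},S_k)$, and hence $\inf d_k=0$.

Call $k$ a \emph{record} if $d_k$ is smaller than all previous terms. Records satisfy~(i), so it suffices to show that infinitely many of them satisfy~(ii). Suppose that (ii) fails at a record~$k$, for some outward $i<j=S_k$. Then $|f^i|$ maps $[0,\zeta_k]$ onto $[\,|p_i|,|p_i|+\lambda^i\zeta_k]$. Since $|p_i|<\zeta_k$, the right endpoint of this interval is a closest precritical point $\zeta_{k'}$, with $S_{k'}=j-i$. Multiplying by $\lambda^{j-i}$ gives
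\[
d_{k'}-d_k=\lambda^{j-i}|p_i|<\lambda^{-i}d_k .
\]
So the decrease from the previous record is at most $\lambda^{j-i}|p_i|$.

Suppose that this happens at every record after some record~$k_0$. Since $|p_i|<\zeta_k$, the values of $i$ which occur are all at least some $i_0$, which we can make as large as we like by increasing~$k_0$. For each~$i$, the numbers $\lambda^{j-i}|p_i|$ which occur are distinct terms of a geometric progression, and are less than $\lambda^{-i}d_{k_0}$. The total decrease after $k_0$ is therefore at most
\[
\frac{\lambda}{\lambda-1}\sum_{i\ge i_0}\lambda^{-i}d_{k_0}<d_{k_0},
\]
contradicting $\inf d_k=0$.
\end{proof}

We will distinguish embeddings by the way in which periodic points wind about each other. Suppose that $\hf$ extends, under~$\varphi$, to an orientation-preserving homeomorphism $F$ of the plane $S^2\setminus\{\infty\}$, and choose an isotopy from the identity to~$F$. For distinct periodic points $x$ and $x'$ of $\hf$, let $W_\varphi(x,x')$ be the average number of turns per iterate made by the vector from $\varphi(x)$ to $\varphi(x')$. Changing the isotopy adds an integer constant to~$W_\varphi$.

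\begin{lem}
\label{lem:winding}
Let $\varphi$ and $\varphi'$ be two such embeddings. Suppose that $\varphi'=h\circ\varphi\circ\psi$, where $h$ is a homeomorphism of $S^2$ and $\psi$ is isotopic to a power of~$\hf$. Then $W_{\varphi'}=\pm W_\varphi+\nu$ for some $\nu\in\Z$.
\end{lem}

\begin{proof}
The complement of $\varphi'(\hI)$ is connected, so we can assume that $h$ fixes~$\infty$. Let $Y$ be the complement of the diagonal in $\hI\times\hI$. It is connected, since it contains the product of two distinct composants as a dense subset. Let $T=\hf\times\hf$, and let $\alpha,\alpha'\colon Y\to\R/\Z$ give the directions of the vectors joining pairs of points under $\varphi$ and~$\varphi'$.

The chosen isotopies give continuous real lifts $\beta$ and $\beta'$ of $\alpha\circ T-\alpha$ and $\alpha'\circ T-\alpha'$, whose averages over periodic orbits are $W_\varphi$ and~$W_{\varphi'}$. In particular $\alpha\circ T$ is homotopic to~$\alpha$. Since $h$ is isotopic to the identity or to a reflection, $\alpha'$ is homotopic to $\pm\alpha$. So $\alpha'\mp\alpha$ has a continuous real lift~$u$. The function $\beta'\mp\beta-(u\circ T-u)$ is continuous and integer-valued, and hence constant. Averaging it over periodic orbits gives the result.
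\end{proof}

\begin{thm}[Abundance of extendable embeddings]
\label{thm:many}
\begin{enumerate}[(a)]
\item If the critical orbit of $f$ is infinite and non-recurrent, then $\hI$ has infinitely many pairwise inequivalent extendable embeddings.
\item If the critical orbit is dense, then there are continuum many orientation-preserving homeomorphisms of $S^2$, each conjugate to $\hf$ on a global attractor, such that no two of the homeomorphisms are conjugate and no two of the embeddings are strongly equivalent. In particular, this is so for almost every $\lambda\in(\sqrt2,2)$.
\end{enumerate}
\end{thm}

\begin{proof}
We prove~(b) first. Its last sentence follows from the theorem of Brucks and Misiurewicz~\cite{BMis} that the critical orbit is dense for almost every slope.

We choose folding times $j_1<j_2<\cdots$ inductively, using Lemma~\ref{lem:times}, and attach the subscript $k$ to the objects associated with~$j_k$. At the same time we choose finite sets $P_0\subset P_1\subset\cdots$, each consisting of all of the periodic points of $\hf$ up to some period, such that $P_0$ has at least two points and
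\begin{enumerate}[(i)]
\item $M_{k+1}\subset(t_k,1]$;
\item no coordinate of a point of $P_{k-1}$ lies in~$Z_k$; and
\item there are two points of $P_k$ whose zeroth coordinates lie in~$Z_k$.
\end{enumerate}
Condition~(ii) can be met because $0$ is not periodic. We will also require $\eta_k$ to be small enough in terms of the previous choices. Put $g_k=\lim_{l\to\infty}\rho_k\circ\rho_{k+1}\circ\cdots\circ\rho_l\circ f$, and $g=g_1$.

\medskip
We first show that $\widehat g$ is conjugate to~$\hf$. Lemma~\ref{lem:conj}, with $e=g_{k+1}$, gives a conjugacy $\Phi_k$ from orbits of $g_{k+1}$ to orbits of~$g_k$, with a Lipschitz constant $K_k$ depending only on~$j_k$. We require that $K_1\cdots K_k\sum_{l>k}\eta_l\to0$. The maps $\Psi_k=\Phi_k^{-1}\circ\cdots\circ\Phi_1^{-1}$ then converge uniformly to a continuous map $\Psi$ which commutes with the shift. It takes values in $\hI$ because $g_k\to f$ uniformly.

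If $\Psi(y)=\Psi(y')$, then $\Psi_k(y)$ and $\Psi_k(y')$ are within $4\sum_{l>k}\eta_l$ of each other in the supremum metric. Applying $\Phi_1\circ\cdots\circ\Phi_k$ and letting $k\to\infty$ gives $y=y'$. A periodic point $x\in\hI$ avoids $Z_{k+1}$ for some~$k$, and is then the image under $\Psi$ of $\Phi_1\circ\cdots\circ\Phi_k(x)$. So the image of $\Psi$ is dense and compact, and $\Psi$ is a conjugacy.

\medskip
Next we construct the homeomorphisms. Identify $\Sigma\setminus\{\infty\}$ with the plane, so that $I$ is a horizontal segment. Let $R_k^{\pm}$ be a near-homeomorphism, supported in the disk of radius $2(1-t_k)$ about~$t_k$, which is obtained by swinging the segment $[t_k,1]$ about $t_k$ through an angle $\pm\pi$ while fixing the rest of~$I$. Its restriction to $I$ is~$\rho_k$. For $\ve\in\{+,-\}^{\mathbb N}$, put
\[
H_\ve=\lim_{l\to\infty}R_1^{\ve_1}\circ\cdots\circ R_l^{\ve_l}\circ H_f .
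\]
If the $\eta_k$ decrease quickly enough then the limit is uniform, so that $H_\ve$ is a near-homeomorphism, equal to $g$ on~$I$. If $\eta_1$ is small then the $R_k^\pm$ are supported in $\{s>1/2\}$, and every point other than $\infty$ falls into~$I$. Thus $\hH_\ve$ is an orientation-preserving homeomorphism of a sphere, and is conjugate to $\hf$ on a global attractor. Write $W_\ve$ for the corresponding winding function.

We can compute $W_\ve$ from~$H_\ve$. Indeed, conjugating $\hH_\ve$ by homeomorphisms which approximate the zeroth projection gives homeomorphisms which approximate~$H_\ve$, and whose periodic orbits approximate the corresponding orbits of~$g$. Sufficiently close homeomorphisms are joined by a small isotopy. So $W_\ve(x,x')$ is the average winding of the $g$-orbits $y=\Psi^{-1}(x)$ and $y'=\Psi^{-1}(x')$ under the deformations which define $H_f$ and the~$R_l^{\ve_l}$.

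The deformation defining $R_l^{\pm}$ turns the vector between two points of $I$ through $\pm1/2$ of a turn if $\rho_l$ reverses their order, and contributes nothing if it preserves their order. If $x,x'\in P_k$, then $y$ and $y'$ avoid $Z_{k+1}$, and visit $Z_k$ at the same times as $x$ and $x'$ respectively. Therefore
\[
W_\ve(x,x')=V_0(x,x')+\sum_{l=1}^k\ve_lV_l(x,x')\qquad(x\ne x'\in P_k),
\]
where the $V_l$ are independent of~$\ve$, and $V_l\ge0$ for $l\ge1$. Moreover $V_k>0$ on the pair of points given by~(iii), since $\rho_k$ reverses order on $[t_k,1]$.

Let $T_k(\ve)$ be the mean of $W_\ve$ over pairs of distinct points of~$P_k$. We have shown that $T_0$ is independent of~$\ve$, and that $T_k(\ve)\ne T_k(\ve')$ if $\ve$ and $\ve'$ first differ at position~$k$. Say that $\ve$ and $\ve'$ are \emph{related} if there are a sign and an integer $\nu$ such that
\[
T_k(\ve')=\pm T_k(\ve)+\nu\qquad\text{for all }k\ge0.
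\]
If the sign is positive, then taking $k=0$ gives $\nu=0$, and so $\ve=\ve'$. Hence each class of this equivalence relation has at most two elements.

Strongly equivalent embeddings give related sequences, by Lemma~\ref{lem:winding}. So do conjugate homeomorphisms, since a conjugacy fixes~$\infty$, permutes each~$P_k$, and preserves winding up to a sign and an integer constant. Choosing one sequence from each class proves~(b).

\medskip
For~(a), stop the construction after $l$ folding times, so that no convergence is needed. This gives $2^l$ extendable embeddings, falling into at least $2^{l-1}$ classes. Under the hypothesis of~(a), every homeomorphism of $\hI$ is isotopic to a power of~$\hf$~\cite[Theorem~3]{core}. By Lemma~\ref{lem:winding}, equivalent embeddings therefore belong to the same class. Since $l$ is arbitrary, the result follows.
\end{proof}

\begin{remark}
In Theorem~\ref{thm:many}(b), we have not shown that the embeddings of the core are pairwise inequivalent, but only that no two are strongly equivalent. Inequivalence does hold if we include the ray which limits on the core, by taking the inverse limit of $f$ on $[-1/(\lambda-1),1]$. The construction is unchanged, except that $H_f$ now has plateau $[-1,1]^+$, and that the surjectivity of $\Psi$ follows from the density of orbits which are bounded away from~$0$. For every slope, each homeomorphism of this larger space is isotopic to a power of the shift~\cite{BS}. The proof of Lemma~\ref{lem:winding}, applied to pairs of points of the core, then shows that equivalent embeddings give related sequences. So for almost every slope the full inverse limit has continuum many pairwise inequivalent extendable embeddings.
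\end{remark}

\end{document}
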